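\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\cN}{{\cal N}}
\newcommand{\aN}{a_{NN}}
\newcommand{\abf}{a_{bf}}

\begin{document}

\title{Pairing and Binding of Composite Fermions in Boson-Fermion Mixtures\\ to All Orders in $1/\cN$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, to all orders in $1/\cN$, the spin-singlet interaction between the composite fermions \textit{N} of a strongly coupled boson-fermion mixture with $\cN$ colors, the analogs of nucleons made of a diquark and a quark. For zero-range forces every term of the expansion of the \textit{N-N} scattering length is attractive, and the series converges precisely down to a critical color number $\cN_c$, below which clusters bind. We bound $\cN_c$ from above and find the $1/\cN^2$ term for arbitrary masses. Published results on fermionic dimers, which correspond to $\cN=-1$, then imply $\cN_c>2.7$. With three colors the attraction either binds or exceeds its leading-order estimate more than tenfold; at the mass ratio of $^{87}$Rb and $^{40}$K it binds an analog of the deuteron, but no trimer. For atoms, $\cN=1$, a convergent result is recovered near a sufficiently narrow Feshbach resonance.
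\end{abstract}
\maketitle

In a dilute gas of boson-fermion molecules, as in nuclear matter, fermions interact by exchanging their constituents. Maeda, Baym, and Hatsuda \cite{MBH} used this likeness to model two-flavor QCD with cold atoms, letting bosons \textit{b} play the diquarks, two-component fermions \textit{f} the remaining quarks, and molecules \textit{N} = (\textit{bf}) the nucleons. Degenerate gases of such molecules, in a single spin state, now exist in the laboratory \cite{Duda}. The strong coupling side of the proposed phase diagram is a BCS superfluid of molecules (\textit{N}-BCS). It rests on one quantity, the spin-singlet scattering length $\aN$. For $\cN$ colors and zero range, a single exchange of constituents gives \cite{MBH,Kagan}
\begin{equation}
\aN^{(1)}=-\frac{a_0}{\cN}\,\abf ,\qquad a_0\equiv\frac{m_N}{2m_R},
\label{born}
\end{equation}
where $\abf>0$ is the \textit{b-f} scattering length, $m_N=m_b+m_f$, and $m_R$ is the reduced mass.

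The range of validity of Eq.~(\ref{born}) has not been known, however. Reference~\cite{MBH} applied it at $\cN=1$ as a first estimate and posed the higher orders as an open problem. The systematic expansion of Ref.~\cite{Maeda} stops at the same diagram, and a later theory of molecular pairing is perturbative in the Feshbach coupling \cite{Guo}. Complete four-body calculations exist for dimers of two fermions \cite{PSS,Brodsky,Stecher,LP,Deltuva} and for boson-fermion clusters in two dimensions \cite{Brodsky}, but to our knowledge not for $\aN$ as a function of $\cN$.

We first sum the $1/\cN$ series, Eq.~(\ref{main}), and show that it converges down to the threshold $\cN_c$ for cluster formation, with $\cN_c\le(1+\sqrt2)a_0$. We next obtain the $1/\cN^2$ term, Eq.~(\ref{c}). These results are purely analytic. Combining them with published numerical results on fermionic dimers, we derive the lower bounds on $\cN_c$ and $|\aN|$ in Table~\ref{tab}. We then turn to atomic mixtures and to the consequences for the phase diagram.

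We take the Hamiltonian density of Refs.~\cite{MBH,Maeda},
\begin{eqnarray}
{\cal H}&=&\sum_i\frac{|\nabla\phi_i|^2}{2m_b}+\sum_{i\sigma}\frac{|\nabla\psi_{\sigma i}|^2}{2m_f}\nonumber\\
&&+\frac{\bar g}{\cN}\sum_{ij\sigma}\phi_i^\dagger\psi_{\sigma i}^\dagger\psi_{\sigma j}\phi_j ,
\label{H}
\end{eqnarray}
with colors $i,j=1,\dots,\cN$ and spin $\sigma$. The attraction acts only in the color singlet, where we hold $\abf$ fixed as the cutoff is removed. We omit the \textit{b-b} and \textit{f-f} contact repulsions, whose scattering lengths vanish in this limit.

In units $\hbar=2m_R=\abf=1$ the molecule has energy $-1$. With $\alpha=m_b/m_N$ and $\beta=m_f/m_N$, a boson of momentum ${\bf k}$ has energy $\beta k^2$, a fermion of momentum ${\bf l}$ has energy $\alpha l^2$, and $a_0=1/2\alpha\beta$. We write $\int_p=\int d^3p/2\pi^2$. For $D_i({\bf p})=({\bf p}-{\bf q}_i)^2+\kappa_i^2$ and $q=|{\bf q}_1-{\bf q}_2|$,
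\begin{eqnarray}
\int_p\frac1{D_1D_2}&=&\frac1q\arctan\frac{q}{\kappa_1+\kappa_2}\le\frac1{\kappa_1+\kappa_2},\label{I1}\\
\int_p\frac1{p^2D_1D_2}&\le&\frac1{\kappa_1D_2(0)+\kappa_2D_1(0)} .\label{I2}
\end{eqnarray}
The second line follows from the first by the inversion ${\bf p}\to{\bf p}/p^2$, which replaces ${\bf q}_i$ and $\kappa_i$ by ${\bf q}_i/D_i(0)$ and $\kappa_i/D_i(0)$ and produces a factor $1/D_1(0)D_2(0)$.

Consider two molecules in a spin singlet, at rest and at the threshold energy $-2$. Let $|c\rangle$ be the color state in which $(b_1f_1)$ and $(b_2f_2)$ are singlets, and $|c'\rangle$ the state with the bosons interchanged. Their overlap is $\lambda=1/\cN$. On their span, the interactions $b_1$-$f_1$ and $b_2$-$f_2$ project onto $|c\rangle$ and the other two onto $|c'\rangle$. The wave function is therefore $u|c\rangle+({\cal P}u)|c'\rangle$, where ${\cal P}$ interchanges the boson momenta and $u$ is symmetric under interchange of the two pairs. The Schr\"odinger equation gives
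\[
u=\frac{\xi({\bf k}_1,{\bf l}_1)+\xi({\bf k}_2,{\bf l}_2)}{2+\beta(k_1^2+k_2^2)+\alpha(l_1^2+l_2^2)},
\]
where $\xi({\bf k}_2,{\bf l}_2)$ is $-\bar g$ times the integral of $u+\lambda{\cal P}u$ over the relative momentum of pair 1. Eliminating $\bar g$ in favor of $\abf$, we find
\begin{equation}
L\xi=\lambda X\xi ,
\label{stm}
\end{equation}
with
\begin{eqnarray}
L\xi&=&(E-1)\xi-\int_{p'}\frac{\xi({\bf p}',-{\bf P})}{p'^2+E^2},\label{L}\\
X\xi&=&\int_{k'}\frac{\xi({\bf k}',{\bf l})}{({\bf k}'+\alpha{\bf P})^2+E^2}
+\int_{l'}\frac{\xi({\bf k},{\bf l}')}{({\bf l}'+\beta{\bf P})^2+E^2}.\nonumber
\end{eqnarray}
Here ${\bf P}={\bf k}+{\bf l}$, ${\bf p}=\beta{\bf k}-\alpha{\bf l}$, and $E^2=2+p^2+2\alpha\beta P^2$; we regard $\xi$ as a function of either $({\bf k},{\bf l})$ or $({\bf p},{\bf P})$. The operator $L$ describes two independent pairs, and $X$ the exchange of constituents. Both are symmetric in the scalar product $\int_k\int_l=\int_p\int_P$.

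The number of colors enters only through $\lambda$. At $\lambda=-1$ the wave function $u-{\cal P}u$ describes two dimers of fermions, and Eq.~(\ref{stm}) becomes the equation of Ref.~\cite{PSS}. The sign reversal noted at lowest order in Ref.~\cite{MBH} thus extends to all orders.

For $\lambda>0$, replacing $\xi$ by $|\xi|$ cannot raise the expectation value of $L-\lambda X$, so we may restrict ourselves to even parity. Then $L$ acts at fixed ${\bf P}$, and its inverse is
\begin{equation}
G=\tau(E)+\int_{-\infty}^\infty\frac{d\omega}{\pi}\,|\tau(z)|^2\,|\rho_\omega\rangle\langle\rho_\omega| ,
\label{G}
\end{equation}
where $\tau(z)=1/(z-1)$, $z=(1+\alpha\beta P^2+i\omega)^{1/2}$, and $\rho_\omega(p)={\rm Re}\,(p^2+z^2)^{-1}>0$. This is a form of the usual frequency convolution for two independent pairs \cite{conv}. To verify it, note that $E^2=p^2+z^2+z^{*2}$, so that Eq.~(\ref{I1}) gives $L\rho_\omega={\rm Re}\,[(z^*-1)/(p^2+z^2)]$. Acting on the second term of Eq.~(\ref{G}), $L$ therefore produces the kernel
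\[
\int\frac{d\omega}{\pi}\frac{\tau(z)\rho_\omega(p')}{p^2+z^2}=\frac{\tau(E')}{p^2+E'^2},
\]
where $E'=E(p',P)$ and we closed the contour in the lower half plane. This cancels the integral term of $L\tau(E)$.

We now show that $X$ is bounded by a multiple of $L$. A symmetric operator $M$ with a nonnegative kernel is bounded above by multiplication with $(Mh)/h$, for any positive function $h$. This is the Schur test, used for the stability of zero-range fermions in Ref.~\cite{MS}. Applying it to the integral in Eq.~(\ref{L}) with $h=1/(p^2+1)$, we obtain
\begin{equation}
L\ge E-1-\frac{p^2+1}{E+1}=\frac{2\alpha\beta P^2}{E+1}.
\label{Lbound}
\end{equation}
For $X$ we take $h=(1/A+1/B)/P^2$, with $A=k^2+1$ and $B=l^2+1$. The denominators in $X$ equal $A+B$ at ${\bf k}'=-{\bf l}$ and at ${\bf l}'=-{\bf k}$, respectively. Equations~(\ref{I1}) and (\ref{I2}) then give
\begin{eqnarray*}
Xh&\le&\frac{1}{EA}+\frac1{EB}+\frac1{A+(E+1)B}+\frac1{B+(E+1)A}\\
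&\le&\Big(\frac1A+\frac1B\Big)\Big(\frac1E+\frac1{E+2}\Big).
\end{eqnarray*}
The last step uses the convexity inequality $[A+(E+1)B]^{-1}\le[1/A+(E+1)/B]/(E+2)^2$ and its counterpart with $A\leftrightarrow B$. Hence $X\le2P^2(E+1)/E(E+2)$. The ratio of this bound to Eq.~(\ref{Lbound}) is largest at the minimum $E=\sqrt2$, so that
\begin{equation}
\cN_c\equiv\sup_\xi\frac{\langle\xi,X\xi\rangle}{\langle\xi,L\xi\rangle}\le(1+\sqrt2)\,a_0 .
\label{upper}
\end{equation}
The four-body contact operator increases as the energy is lowered from threshold, where it equals $L-\lambda X$. By the Birman-Schwinger principle, there is thus spectrum below the two-molecule threshold if and only if $\cN<\cN_c$.

For $\cN>\cN_c$ we solve the scattering problem. Two molecules at rest correspond to $\xi_0=2\pi^2\delta({\bf P})/(p^2+1)$, for which $L\xi_0=0$ and
\[
X\xi_0=\frac1{A(A+B)}+\frac1{B(A+B)}=\frac1{AB}\equiv S .
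\]
The scattered wave $\chi=\xi-\xi_0$ obeys $\chi=\lambda G(S+X\chi)$, and the scattering length is defined by $\chi\simeq-\aN/P^2(p^2+1)$ as $P\to0$. In this limit the kernel of $G$ tends to $4/[\alpha\beta P^2(p^2+1)(p'^2+1)]$. Using $\langle\xi_0,S\rangle=1/8$ and $\langle\xi_0,X\chi\rangle=\langle S,\chi\rangle$, we find $\aN=-\lambda a_0(1+8\langle S,\chi\rangle)$.

Let $\nu$ be the normalized spectral measure of $K=G^{1/2}XG^{1/2}$ in the state $G^{1/2}S$. Since the kernel of $X$ is positive, $\|K\|=\cN_c$. Solving for $\chi$ gives our central formula,
\begin{equation}
\frac{\aN}{\abf}=-\frac{a_0}{\cN}\bigg[1+c\int_{-\cN_c}^{\cN_c}\frac{d\nu(x)}{\cN-x}\bigg],
\label{main}
\end{equation}
where $c=8\langle S,GS\rangle$, which is finite by Eq.~(\ref{Lbound}). Both $c$ and $\nu$ depend only on the mass ratio. The spectral treatment of a Born series follows Ref.~\cite{Weinberg}.

The coefficients of the $1/\cN$ expansion of the bracket are $8\langle S,(GX)^nGS\rangle$. They are all positive, because $S$ and the kernels of $G$ and $X$ are. Moreover, $|\langle f,(GX)^nGf\rangle|\le\langle S,(GX)^nGS\rangle$ whenever $|f|\le S$, and multiples of such $f$ are dense. The coefficients therefore grow at the rate $\|K\|$, and the radius of convergence is exactly $1/\cN_c$. Throughout $\cN>\cN_c$ the true attraction is stronger than Eq.~(\ref{born}).

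We turn to the coefficient $c$, which fixes the term $-a_0c/\cN^2$. The identity $p^2+z^2-\beta A-\alpha B=i\omega$ and Eq.~(\ref{I1}) give $\int_pS\rho_\omega=-{\rm Im}\,\Theta/\omega P$, with
\[
\Theta=\arctan\frac{\alpha P}{1+z}+\arctan\frac{\beta P}{1+z}.
\]
The two terms of Eq.~(\ref{G}) then yield $c=c_1+c_2$, where
\begin{eqnarray}
c_1&=&8\int_k\int_l\frac1{A^2B^2(E-1)},\nonumber\\
c_2&=&\frac{16}{\pi^2}\int_0^\infty\! dP\int_{-\infty}^\infty\! d\omega\,\frac{({\rm Im}\,\Theta)^2}{\omega^2|z-1|^2}.
\label{c}
\end{eqnarray}

We shall need lower bounds on these integrals. Let $\delta=\alpha-\beta$ and $\epsilon=\delta^2/(1-\delta^2)$, so that $a_0=2(1+\epsilon)$. The weight $1/A^2B^2$ is invariant under ${\bf l}\to-{\bf l}$ and ${\bf k}\leftrightarrow{\bf l}$. Averaging $E^2$ over these operations turns it into $2+\gamma(k^2+l^2)$, with $\gamma=(3-\delta^2)/4$, and by convexity can only lower $c_1$. The variable $y=k^2+l^2$ has the normalized density $4y^2/[\pi(y+2)^3\sqrt{y+1}]$. Setting $y+2=1/\sin^2\varphi$, we find
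\begin{equation}
c_1\ge\Phi\equiv\frac{16}{\pi}\int_0^{\pi/4}\!\!\frac{\cos^22\varphi\,\sin\varphi\;d\varphi}{\sqrt{\gamma+2(1-\gamma)\sin^2\varphi}-\sin\varphi}.
\label{c1}
\end{equation}

In $c_2$ we substitute $z=(1+i\sqrt{1-t^2}\sin\theta)/t$ and $\sqrt{\alpha\beta}P=\sqrt{1-t^2}\cos\theta/t$, with $0<t<1$ and $|\theta|<\pi/2$. Writing $w=(1-t)\cos^2\theta$, we have
\[
{\rm Im}\,\Theta=-\frac12\sum_{r=\alpha/\beta,\,\beta/\alpha}{\rm artanh}\,\frac{\sqrt r\,(1-t)\sin\theta\cos\theta}{1+(r-1)w/2}.
\]
The inequality $|{\rm artanh}\,v|\ge|v|$ gives
\[
|{\rm Im}\,\Theta|\ge\frac{\sqrt{1+\epsilon}\,(1-t)|\sin\theta|\cos\theta}{1+\epsilon w(2-w)} .
\]
Including the Jacobian, we obtain
\begin{eqnarray*}
c_2&\ge&(1+\epsilon)^{3/2}\int\frac{d\mu}{[1+\epsilon w(2-w)]^2},\\
d\mu&=&\frac{16}{\pi^2}\,\frac{t^2\cos^2\theta\,[1+(1-t^2)\sin^2\theta]}{(1+t)[1-t+(1+t)\sin^2\theta]}\,dt\,d\theta .
\end{eqnarray*}
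The moments $\int d\mu=1.7694$ and $\int w\,d\mu=0.2192$ are elementary \cite{moments}, and show that the mean of $w$ is below $1/8$. The integrand is convex and decreasing in $w$, so Jensen's inequality gives
\begin{equation}
c\ge\Phi+\frac{1.769\,(1+\epsilon)^{3/2}}{(1+15\epsilon/64)^2}.
\label{clow}
\end{equation}
In particular $c>2.6$ for all masses. At $\cN=3$ the second term of the expansion is already more than $86\%$ of the first.

To control the remaining terms we use the point $\cN=-1$. We take as input the following published numerical results for two zero-range dimers of fermions, whose scattering length we call $a_F$:
(a) for mass ratios up to at least 4, there is no $0^+$ state below the two-dimer threshold \cite{PSS,Stecher};
(b) $a_F=0.5986(5)$ at equal masses \cite{Deltuva}, confirming the value $0.60$ of Refs.~\cite{PSS,Brodsky};
(c) $a_F=0.77(1)$ at mass ratio 4 \cite{Stecher}.
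From (b) and (c) we use only $a_F\ge0.598$ and $a_F\ge0.75$.

Other mass ratios are reached by a symmetry argument known from the biexciton and the positronium molecule \cite{Richard}. At fixed $m_R$ the four-body Hamiltonian is $H_++\delta H_-$, where $H_\pm$ are even and odd under interchange of the two species, and the threshold is independent of $\delta$. Write a trial state as $\Psi_++\delta\Psi_-$, with $\Psi_\pm$ even and odd. The expectation value of $H+2$ is then linear in $\delta^2$. It follows that binding at one mass ratio persists at all larger $|\delta|$.

In the absence of binding, the scattering length divided by $m_N$ is proportional to the minimum of this expectation value over states with a given incoming wave \cite{RSO}. As a minimum of linear functions, it is concave in $\delta^2$. It is also nonincreasing, since the choice $\Psi_-=0$ reproduces its value at $\delta=0$. These statements hold for any $\delta$-independent regularization of the contact force and carry over to zero range. Interpolating between $\delta^2=0$ and $9/25$, we have
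\begin{equation}
a_F/a_0\ge0.299-0.164\,\delta^2
\label{aF}
\end{equation}
for mass ratios up to 4.

By (a), the measure $\nu$ lies in $x>-1$, and the derivation of Eq.~(\ref{main}) applies at $\cN=-1$. It gives the sum rule
\begin{equation}
\int\frac{d\nu(x)}{1+x}=\frac{1-a_F/a_0}{c}\equiv\frac1{1+\bar x}.
\label{sumrule}
\end{equation}
Since $x\le\cN_c$ on the support of $\nu$, we conclude that
\begin{equation}
\cN_c\ge\bar x\ge\frac{c}{0.701+0.164\,\delta^2}-1 .
\label{lower}
\end{equation}
Furthermore, $1/(\cN-x)$ is a convex function of $1/(1+x)$. For $\cN>\cN_c$, Jensen's inequality then yields
\begin{equation}
1+\frac{c}{\cN-\bar x}\le\frac{\aN}{\aN^{(1)}}\le1+\frac{c}{\cN-\cN_c}.
\label{twosided}
\end{equation}

\begin{table}[t]
\caption{Bounds from Eqs.~(\ref{upper}), (\ref{c1}), (\ref{clow}), (\ref{lower}), and (\ref{twosided}), rounded in the safe direction. The lower bounds on $\cN_c$ and the last column use inputs (a)--(c). A number in the last column applies if the two molecules do not bind.}
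\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$m_b/m_f$ & $\Phi$ & $c$ & $\cN_c$ & $\aN/\aN^{(1)}$, $\cN=3$\\ \hline
1 & $>0.835$ & $>2.604$ & $2.71$--$4.83$ & $>10$\\
2 & $>0.851$ & $>2.843$ & $2.95$--$5.44$ & $>60$\\
2.17 & $>0.855$ & $>2.904$ & $3.01$--$5.59$ & bound
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} collects the numbers. By the monotonicity in $|\delta|$, $\cN_c>2.71$ for every mass ratio, so the series diverges for one and two colors. For three colors, either there are states below threshold or Eq.~(\ref{born}) is too small by more than a factor of ten. At $m_b/m_f=2$, the value used in Ref.~\cite{MBH}, the latter alternative means $\aN<-45\abf$, compared with $\aN^{(1)}=-0.75\abf$. For $m_b/m_f\ge2.17$, which includes the actual $^{87}$Rb-$^{40}$K ratio $2.175$, there are states below threshold.

We next show that near this ratio the states are not trimers. The (\textit{bbf}) equation at the atom-molecule threshold is
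\[
(e-1)\xi({\bf q})=\pm\lambda\int_{q'}\frac{\xi({\bf q}')}{({\bf q}'+\alpha{\bf q})^2+e^2},
\]
with $e^2=1+(1-\alpha^2)q^2$; for (\textit{bff}), replace $\alpha$ by $\beta$. Take $h=1/q^2+12/q^2(q^2+4)$ in the Schur test. By Eqs.~(\ref{I1}) and (\ref{I2}), no trimer exists for $\cN\ge3$ if
\[
\frac{q^2(q^2+4)}{q^2+16}\Big(\frac1e+\frac6{1+q^2+2e}\Big)\le3(e-1).
\]
At fixed $e$ the left side increases with $q$. For $\alpha^2\le1/2$ it therefore suffices to put $q^2=2(e^2-1)$, and the condition reduces to
\[
2e^4-12e^3+9e^2+33e-2\ge0\qquad(e\ge1).
\]
This polynomial equals $2(e^2-3e-9/4)^2+6e-97/8$, which is positive for $e\ge2.1$. For $1\le e\le2.1$ it is at least $e(31+9e-10e^2)>0$. Three colors thus bind no trimer for mass ratios up to $1+\sqrt2$. In the window $2.17\le m_b/m_f\le2.41$, the spectrum below threshold is due to four-body binding alone.

Atoms have $\cN=1$, where the zero-range model contains Efimov trimers \cite{Efimov}. A weak \textit{N-N} attraction is nevertheless recovered near a narrow Feshbach resonance, described by the two-channel model with range parameter $R^*$ \cite{LP}. We now measure momenta in units of the binding momentum $\kappa$, given by $1/\abf=\kappa+R^*\kappa^2$, and put $R=\kappa R^*$. The function $\xi$ becomes the amplitude for one pair to be in the closed channel. Only open-channel atoms are exchanged, so $X$ is unaltered.

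Between exchanges each pair propagates with the closed (c) and open (o) channel resolvents
\begin{eqnarray*}
&&g_{cc}=\tau(z),\qquad g_{oc}=\frac{\tau(z)}{p^2+z^2},\\
&&g_{oo}=\frac{2\pi^2\delta({\bf p}-{\bf p}')}{p^2+z^2}+\frac{\tau(z)}{(p^2+z^2)(p'^2+z^2)},
\end{eqnarray*}
where now $1/\tau(z)=(z-1)[1+R(z+1)]$. The convolution $\int(d\omega/2\pi)[g_{cc}(z)g_{oo}(z^*)+g_{oc}(z)g_{co}(z^*)]$ is again Eq.~(\ref{G}), with this $\tau$.

Both terms of $G$ are positive operators. Since $E\ge\sqrt2$ and ${\rm Re}\,z\ge1$, each is reduced by at least the factor $1+(1+\sqrt2)R$, and so are $\cN_c$ and $c$. By Eq.~(\ref{upper}), $\cN_c<1$ whenever
\begin{equation}
\kappa R^*>a_0+1-\sqrt2 ;
\end{equation}
for $m_b/m_f=2$ it suffices that $R^*>5.3\abf$. No state then lies below the singlet threshold. Equation~(\ref{main}) holds at $\cN=1$, with $\abf$ replaced by $1/\kappa(1+2R)^2$ because of the residue of $\tau$, so $\aN$ is finite and negative. For $R^*\gg\abf$ it approaches $-(a_0/4)\abf\sqrt{\abf/R^*}$, the counterpart with opposite sign of the narrow resonance limit for fermionic dimers \cite{LP}.

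Other values of $\lambda$ arise from spin-dependent forces. Let the bosons have integer spin $j$, and let the resonance occur only in the channel of molecular spin $F=j\pm1/2$. Two molecules with total spin zero again obey Eq.~(\ref{stm}). The two bosons then have the same total spin as the two fermions, 0 or 1, and $\lambda$ is the difference of the two probabilities. The projection theorem gives $1/4+F(F+1)/(2j+1)^2$ for the first, whence $\lambda=\pm1/(2j+1)$.

In this channel, spin-1 bosons with $F=3/2$ therefore realize $\cN=3$. For $F=j-1/2$ the force is instead repulsive. Indeed, Eq.~(\ref{main}) is concave in $\lambda$ and vanishes at $\lambda=0$, so $\aN\ge a_F/(2j+1)>0$ for mass ratios up to 4.

These results modify the strong coupling side of the phase diagram of Ref.~\cite{MBH}. There the transition temperature of the \textit{N}-BCS phase follows from the dilute gas formula $T_c\propto\exp(\pi/2k_F\aN)$ \cite{GMB}. Inserting Eq.~(\ref{main}), we see that the leading-order $T_c$ is not correct even as $\cN\to\infty$; it is too low by the factor $\exp(\pi c/2a_0k_F\abf)$. For $m_b/m_f=2$ and any $\cN>\cN_c$, Eq.~(\ref{twosided}) shows that the factor is at least $e^{0.64|\eta|}$, where $\eta=-1/n^{1/3}\abf$ and $n$ is the molecular density.

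For $\cN<\cN_c$ the dilute BCS state is not the ground state, because bound clusters lie lower. If the four-body states found above form a stable gas, they will condense, with a $T_c$ that is no longer exponentially small. Such a condensate breaks the same symmetries as \textit{N}-BCS, so the argument of Ref.~\cite{MBH} for a boundary with the atomic condensate would still apply.

Several questions remain. Our bounds do not fix $\cN_c$ more closely than in Table~\ref{tab}. We have not bounded the depth of the three-color bound state, nor shown that it stays finite as the cutoff is removed. Like Ref.~\cite{MBH}, we have not established the stability of the gas against larger clusters, and the statements about $T_c$ assume it. The nonuniversal regime in which $\abf$ is comparable to the range of the force is also outside our treatment.

In the correspondence with QCD, \textit{f} is a color triplet and \textit{b} an antitriplet, so the relevant case is $\cN=3$ with $m_b\approx2m_f$. The model has no confinement, isospin, or pions, and the comparison can only be qualitative. Yet at these values the exchange of constituents alone gives two nucleons either a scattering length far larger than their size or a bound state. Both features, which are characteristic of the real nuclear force, are absent at every finite order in $1/\cN$.

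\begin{thebibliography}{99}
\bibitem{moments} The $\theta$ integrals reduce to
$\int d\theta\cos^2\theta/[1-t+(1+t)\sin^2\theta]=\pi[\sqrt{2/(1-t)}-1]/(1+t)$,
and the substitution $1-t=2v^2$ makes the remaining integrands rational. With $\ell=\ln(1+\sqrt2)$,
\begin{eqnarray*}
\frac{\pi}{16}\int d\mu&=&\frac{37}6-9\ln2+\frac{37}2\ell-\frac{337}{30}\sqrt2,\\
\frac{\pi}{16}\int w\,d\mu&=&58\ln2-\frac{3863}{96}-\frac{461}4\ell+\frac{4313}{60}\sqrt2 .
\end{eqnarray*}
The values of $\Phi$ in Table~\ref{tab} follow by expanding the integrand of Eq.~(\ref{c1}) in powers of $\sin\varphi$ and integrating term by term: $\Phi=0.8354$ at $\gamma=3/4$ and $0.8518$ at $\gamma=13/18$. The third entry follows from these two, since $\Phi$ is convex in $\gamma$.
\end{thebibliography}

\end{document}
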